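\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\jet}{\operatorname{jet}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\pr}{\operatorname{pr}}

\title{Exact spectra of polynomial Fourier series over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Riemann's series $\sum n^{-2}\sin(2\pi n^2x)$ is one of the few arithmetic
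Fourier series whose regularity is understood at every point. The question of
its differentiability was settled by G.H.~Hardy \cite{hardy} and J.~Gerver
\cite{gerver}, and S.~Jaffard \cite{jaffard} computed its \emph{spectrum of
singularities}. For a function $f$ with H\"older exponent $\beta_f(x)$ at $x$,
this is
\[
 d_f(\beta)=\dim_H\{x\;:\;\beta_f(x)=\beta\}.
\]

Much less is known when the squares are replaced by $k$-th powers, $k\ge3$,
because there is no theta function behind the series. F.~Chamizo and A.~Ubis
\cite{chaubi} proved, for $1+k/2<\alpha<k$, that
$f(x)=\sum n^{-\alpha}e^{2\pi in^kx}$ satisfies
\begin{equation}\label{cu}
 d_f\big(\beta+\frac{\alpha-1}{k}\big)\ge (k+1)\beta
 \qquad\text{for }\quad 0\le\beta<\frac1{2k},
\end{equation}
and their heuristics point to an equality. The difficulty is to count the
places where a Weyl sum of length $N$ reaches the size $N^{1-k\beta}$. This can
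be done for small $\beta$ (see \cite{bcs}), but even after \cite{bdg} the minor
arc bounds cover only a proportion $O(k^{-2})$ of the range. Hardy and
Littlewood's conjectural estimate for the $2k$-th moment would give the upper
bound $2k\beta$, so a proof of equality has to look beyond it.

\

In this paper we prove the equality on most of the range for the analogous
series over $\F_q[t]$. Let $q$ be a power of a prime $p$, write
$|x|=q^{\deg x}$ for $x\in\F_q((1/t))$, and let $\T=\{|x|<1\}$, with Haar
measure $\lambda$ normalized by $\lambda(\T)=1$. Put $e(x)=\psi(x_{-1})$, where
$\psi$ is a nontrivial additive character of $\F_q$ and $x_{-1}$ is the
coefficient of $t^{-1}$. For $k\ge3$ and $\alpha>1$ we consider
\[
 F(x)=\sum_{0\ne m\in\F_q[t]}\frac{e(m^kx)}{|m|^\alpha},\qquad x\in\T,
\]
and $\beta_F(x)=\sup\{\gamma: |F(x+h)-F(x)|=O(|h|^\gamma)\}$. The exponent
\[
 s_k=\frac{2k(2k-3)}{k-2}=4k+2+\frac4{k-2}
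\]
appears in both of our results.

\begin{theorem}\label{mainth}
Given $k\ge3$ and $0<\epsilon<1$ there exists $p_0$ such that for $p\ge p_0$
and every $\alpha>1$
\[
 d_F\big(\beta+\frac{\alpha-1}{k}\big)=(k+1)\beta
 \qquad\text{for }\quad 0\le\beta\le\frac1{3k-2}-\epsilon.
\]
For the remaining $0\le\beta\le1/2k$, the level set has dimension at most
$\max\big((k+1)\beta,\ 1+\epsilon-s_k(\frac1{2k}-\beta)\big)$.
\end{theorem}

The spectrum is thus exactly determined on more than two thirds of the range
in every degree, and on almost six sevenths for cubes. The field is fixed, and
it can be a prime field.

\medskip

Theorem~\ref{mainth} rests on an estimate for the Weyl sums
\[
 S_n(x)=\sum_{\deg m\le n}e(m^kx),
\]
which have $N=q^{n+1}$ terms. Let $g$ be the monic polynomial of least degree
such that $|gx-a|\le q^{-kn/2-1}$ for some $a\in\F_q[t]$. Then $(a,g)=1$, and
$\deg g\le\lceil kn/2\rceil$ by Dirichlet's theorem. The circle method (see
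\cite{liuwoo}) suggests the approximation
\[
 M_n(x)=\frac1{|g|}\sum_{u\bmod g}e\Big(\frac{au^k}g\Big)
 \int_{|y|\le q^n}e\Big(\big(x-\frac ag\big)y^k\Big)\,d\lambda(y).
\]

\begin{theorem}\label{momentth}
Given $k\ge3$ and $\epsilon>0$ there exists $p_0$ such that for $p\ge p_0$
\[
 \int_\T|S_n-M_n|^{s_k}\,d\lambda\ll N^{s_k/2+\epsilon}.
\]
\end{theorem}

So, once the main term is removed, square root cancellation persists past
twice the critical exponent $2k$. For cubes it holds up to the eighteenth
moment.

\

The closest earlier work is due to W.~Sawin \cite{sawin}. Following an idea of
T.~Pugin \cite{pugin}, he regards $S_n(x)$ as a complete sum in $n+1$ variables
over $\F_q$, applies Katz's bound \cite{katz} in terms of the dimension of a
singular locus, and estimates this dimension with tangent spaces. He deduces
strong results on Waring's problem. We adopt this point of view, and
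Proposition~\ref{sing} is a variant of his calculation. The dimension alone,
however, does not lead past the exponent $2k$: a singular locus of dimension
$b$ costs a factor $q^{b/2}$ in Katz's bound, and it occurs in codimension
about $kb$.

We show that these large singular loci are usually harmless. The locus is a
disjoint union of linear spaces, and we compute the contribution of each of
them by comparison with a Gauss sum. The comparison is a theorem of Lefschetz
type, and the required transversality comes from the invariance of a residue
under changes of the local parameter. Local symmetries were used to control
vanishing cycles, for other short sums, by Sawin and Shusterman \cite{sawshu}.
In characteristic $p$ transversality can fail, since not every differential
without residue is exact. We prove that a failure forces an algebraic
coincidence, which we call a resonance, and that resonances are rare.

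We do not reach the whole range $\beta<1/2k$, and we prove nothing new over
$\Z$, where equality in \eqref{cu} remains open.

\

The paper is organized as follows. The singular locus and the resonances are
studied in \S2. The comparison theorem, valid for any homogeneous form, is in
\S3, and in \S4 we apply it to get an asymptotic formula for $S_n(x)$ at each
point. In \S5 we pass from Weyl sums to Hausdorff dimensions, and \S6 contains
the proofs of both theorems. The last section is an informal discussion of what
is left. Implied constants may depend on $k$, $q$, $\alpha$, $\beta$ and the
small parameters, but never on $n$ or $x$. We always assume $p>k^2$.

\section{Poles and resonances}

Let $K$ be an algebraic closure of $\F_q$ and $V_j$ the space of polynomials
over $K$ of degree at most $j$. We regard its elements as binary forms of
degree exactly $j$, so they may vanish at $\infty$. The expansion of $f\in V_j$
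at $P\in\PP^1(K)$ is $f(P+z)$, or $z^jf(1/z)$ if $P=\infty$. It belongs to
$O=K[[z]]$, and we denote it again by $f$ when $P$ is clear. By $\res$ we mean
the coefficient of $z^{-1}$.

A \emph{polar part} is a family $\omega=(\omega_P)$ of elements of
$z^{-1}K[z^{-1}]$, almost all zero. We write $\gamma_P$ for the order of the
pole of $\omega_P$ and $\deg\omega=\sum\gamma_P$. A nonzero form $f$ is a
\emph{denominator} of $\omega$ if $\gamma_P\le\ord_Pf$ for every $P$. We say
that $\omega$ \emph{represents} the linear functional $x\in V_j^*$ if
\[
 x(f)=\sum_P\res(\omega_Pf)\qquad\text{for every }f\in V_j,
\]
and that $x$ \emph{annihilates} a nonzero $f\in V_i$, $i\le j$, if it vanishes
on $fV_{j-i}$. Hermite interpolation gives two facts.
\begin{enumerate}
\item[(H1)] A nonzero polar part that represents $0\in V_j^*$ has degree at
least $j+2$.
\item[(H2)] A functional annihilates $f$ if and only if it has a representation
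with denominator $f$, and this representation is unique.
\end{enumerate}

Fix $x\in V_{kn}^*$. Put $V=V_n$ and $W(m)=x(m^k)$, and let
$\Sing V\subset\PP V$ be the set where $dW$ vanishes. For each representation
$\omega$ of $x$, let $D_\omega$ be a form with
$\ord_PD_\omega=\lceil\gamma_P/(k-1)\rceil$ for all $P$, and
\[
 C_\omega=\{[m]\in\PP V\;:\;D_\omega\mid m\}.
\]

\begin{proposition}\label{sing}
The set $\Sing V$ is the disjoint union of the $C_\omega$. For $0\le j\le n$,
the union $Y_j$ of those with $\deg D_\omega\le j$ is closed. The
representations with $\deg D_\omega=j$ are the points of a variety $R_j$ of
dimension at most $(k-1)n/p$, and $(\omega,[y])\mapsto[D_\omega y]$ is a finite
bijective morphism $R_j\times\PP V_{n-j}\to Y_j\setminus Y_{j-1}$.
\end{proposition}

Given a representation $\omega$, the form $W$ factors through the map
$\jet:V\to J$ that truncates the expansions, where
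\[
 J=\bigoplus_PO/z^{\gamma_P}O
 \qquad\text{and}\qquad
 W_\omega(u)=\sum_P\res(\omega_Pu_P^k)\quad\text{for }u\in J.
\]
By a \emph{family of symmetries} of a form on a vector space $A$ we mean a
smooth variety $G$ with a marked point $1$ and a morphism $G\to GL(A)$ that
sends $1$ to the identity and whose values preserve the form. We write $T_u$
for the image of the differential of $g\mapsto gu$ at $1$. We want $\jet V$ to
be transversal to the symmetries of $W_\omega$, and the next definition
describes the obstruction.

A \emph{resonance} of $x$ of size $b\ge0$ consists of nonzero forms $D,D',v,w$
with
\[
 \deg D+\deg D'=n-b,\qquad \deg v=\deg w,\qquad w^p\mid D^{k-1},
\]
such that $x$ annihilates both
\[
 f_1=D^{k-1}\qquad\text{and}\qquad f_2=(v/w)^pD^k(D')^{k-1},
\]
and $\deg\lcm(f_1,f_2)\ge kn+2$. Let $b(x)$ be the largest size of a resonance
of $x$, or $0$ if there is none.

\begin{proposition}\label{transv}
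For every representation $\omega$ of $x$ there is a family of symmetries of
$W_\omega$ such that the closed set
\[
 \Sigma=\{[m]\in C_\omega\;:\;\jet V+T_{\jet m}\ne J\}
\]
has dimension at most $b(x)+(k-1)n/p$.
\end{proposition}

\begin{proposition}\label{count}
Every resonance has size $b<(k-2)n/(2k-2)$. The number of $x\in V_{kn}^*$
defined over $\F_q$ that have a resonance of size $b$ is at most
\[
 B^{n}q^{kn-s_kb/2+2kn/p},
\]
where $B$ depends only on $k$.
\end{proposition}

\medskip

\begin{proof}[Proof of Proposition~\ref{sing}]
We have $dW_m(u)=kx(m^{k-1}u)$, so $[m]\in\Sing V$ means that $x$ annihilates
$m^{k-1}$. By (H2), this says that $[m]\in C_\omega$ for a unique $\omega$.

Let $\overline R_j\subset\PP V_j$ be the closed set of the $[D]$ such that $x$
annihilates $D^{k-1}$. Each of them is a multiple of a unique $D_\omega$. Hence
$Y_j$ is the image of the finite morphism
$\overline R_j\times\PP V_{n-j}\to\PP V$ given by multiplication. The preimage
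of $Y_j\setminus Y_{j-1}$ is $R_j\times\PP V_{n-j}$, where $R_j$ is the open
subset formed by the $[D_\omega]$ of degree $j$, and there the morphism is
injective.

To bound the dimension, fix the number and the orders of the poles, the order
at $\infty$, and the positions of the finite poles with $p\mid\gamma_P$. There
are at most $(k-1)n/p$ of the latter, so it suffices to see that finitely many
representations remain. Let the other finite poles and all the coefficients
vary, and consider the resulting map to $V_{kn}^*$. The derivative of
$\sum_{i\le\gamma_P}c_i(t-P)^{-i}$ along a tangent vector is
\[
 \sum_i\dot c_i(t-P)^{-i}+\dot P\sum_i ic_i(t-P)^{-i-1}.
\]
Thus the derivative of the functional is represented by a polar part of degree
at most $(k-1)j+j\le kn$. If the derivative is zero, so is this polar part by
(H1). Its leading coefficients give $\dot P=0$, as $p\nmid\gamma_P$, and then
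$\dot c_i=0$. The differential is injective and the fibers are finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{transv}]
We work first at one pole and drop the subscript $P$. For
$\varphi=a^kz+a_2z^2+\dots+a_\gamma z^\gamma$ with $a\ne0$, let
$\chi=a^{1-\gamma}(1+\cdots)\in O$ be the $k$-th root of
$\omega(\varphi)\varphi'/\omega$ given by the binomial series. The automorphism
$u\mapsto\chi\cdot u(\varphi)$ of $O/z^\gamma O$ preserves $\res(\omega u^k)$,
because the residue of a differential does not depend on the parameter. We take
as $G$ the product of these families over the poles. Differentiating at
$\varphi=z$, we see that $T_{\jet m}$ is the direct sum of the spaces of vectors
\[
 L_\xi m=\xi m'+\frac{(\xi\omega)'}{k\omega}m \pmod{z^\gamma},
 \qquad \xi\in zO.
\]
Note that
\begin{equation}\label{exact}
 k\omega m^{k-1}L_\xi m=(\xi\omega m^k)'.
\end{equation}

Split $C_\omega$ into finitely many pieces according to the values
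$e_P=\min(\ord_Pm,\gamma_P)$. They satisfy $(k-1)e_P\ge\gamma_P$. In one of the
pieces write $m=Dy$, where $\ord_PD=e_P$ for all $P$ and $y\in V_\tau$,
$\tau=n-\sum e_P$. Then $y(P)\ne0$ whenever $e_P<\gamma_P$.

The space $T_{\jet m}$ is contained in
$J'=\bigoplus z^{e_P}O/z^{\gamma_P}O$, and $V\to J/J'$ is onto with kernel
$DV_\tau$. Hence if $[m]\in\Sigma$ there is a nonzero functional on $J'$
vanishing on $T_{\jet m}$ and on $\jet(DV_\tau)$. At a pole with $e<\gamma$,
multiplication by $\omega m^{k-1}$ identifies $z^eO/z^\gamma O$ with the span of
the $z^{i-1}$, $ke-\gamma<i\le(k-1)e$. By \eqref{exact}, the vectors $L_\xi m$
correspond to the span of those with $p\nmid i$. Our functional is therefore
\[
 u\longmapsto\sum_P\res(\phi_P\omega_Pm^{k-1}u_P),
\]
where $\phi_P$ is a linear combination of the $z^{-i}$ with $p\mid i$ and
$ke_P-\gamma_P<i\le(k-1)e_P$. The family $\phi=(\phi_P)$ is not zero and lies in
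a space of dimension at most $(k-1)(n-\tau)/p$.

Let $\omega'$ be the polar part of $(\phi_P\omega_PD^k)$. The lower bound for
$i$ shows that $\omega'\ne0$, and $y$ does not vanish at its poles. Let
$x'\in V_{k\tau}^*$ be the functional that it represents. The vanishing on
$\jet(DV_\tau)$ says that $x'$ annihilates $y^{k-1}$. So $[y]\in C_{\omega''}$
for a representation $\omega''$ of $x'$. Put $D'=D_{\omega''}$, which
divides~$y$.

We claim that $\dim C_{\omega''}=\tau-\deg D'$ is the size of a resonance. Take
$w$ with $\ord_Pw=\lfloor(k-1)e_P/p\rfloor$. By partial fractions there is $v$
of the same degree such that $(v/w)^p$ has polar part $\phi$. As $\omega D^k$
has no poles,
\[
 x'(f)=x\big((v/w)^pD^kf\big)\qquad\text{for }f\in V_{k\tau}.
\]
Since $x'$ annihilates $(D')^{k-1}$, it follows that $x$ annihilates $f_2$. It
also annihilates $f_1$, a denominator of $\omega$. If
$\deg\lcm(f_1,f_2)\le kn+1$, then by (H1) and (H2) $f_2$ would be a denominator
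of $\omega$ too. But $\omega f_2$ has the same polar part as
$\omega'(D')^{k-1}$, which is not zero. This proves the claim.

For fixed $\phi$, the point $[y]$ is then in the union of the $C_{\omega''}$ of
dimension at most $b(x)$. By Proposition~\ref{sing} applied to $x'$, this union
has dimension at most $b(x)+(k-1)\tau/p$. Adding the parameters of $\phi$ we
obtain the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Let $e$ be the sum of $\ord_PD$ over the zeros $P$ of $w$. At these points
$\ord_Pf_2\ge\ord_PD$, and at the others $\ord_Pf_2\ge\ord_Pf_1$. Since
$\deg f_2=kn-kb-\deg D'$, we get
\begin{equation}\label{wild}
 kb+2\le\deg\lcm(f_1,f_2)-\deg f_2\le(k-2)e.
\end{equation}
The first assertion follows from $e\le n-b$.

Fix $e$ and the degrees of the four forms. Up to scalars, $w$ and $v$ depend on
$\deg w\le kn/p$ parameters each, $D$ on at most $\deg D-e$ further parameters,
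and $D'$ on $\deg D'$. The forms $f_1$ and $f_2$ have no nonzero common
multiple in $V_{kn}$, so the $x$ that annihilate both form a space of dimension
\[
 \deg f_1+\deg f_2-kn-1=(k-1)\deg D-kb-\deg D'-1.
\]
Adding up, and using $\deg D\le n-b$ and \eqref{wild}, the set $X$ of the $x$
with a resonance of size $b$ satisfies
\[
 \dim X\le kn-2kb-\frac{kb}{k-2}+\frac{2kn}p=kn-\frac{s_kb}2+\frac{2kn}p.
\]

It remains to bound the degree. For each of the $O(n^2)$ choices of the
degrees, take as unknowns the coefficients of $x$, $D$, $D'$, $h=D^{k-1}/w^p$,
$v^p$ and $w^p$. The last two are arbitrary polynomials in $t^p$. These
$O_k(n)$ unknowns are subject to the equations $hw^p=D^{k-1}$,
$x(t^iD^{k-1})=0$ and $x\big(t^iv^phD(D')^{k-1}\big)=0$, of degree at most
$k+3$. The other conditions are open. By B\'ezout's inequality, and because a
linear projection does not increase the degree \cite{heintz}, the degrees of the
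components of the closure of $X$ add up to at most $B^n$. Finally, an
irreducible affine variety over $K$ of dimension $j$ has at most $q^j$ times
its degree points with coordinates in $\F_q$ (see \cite{lacrol}).
\end{proof}

\section{Analysis at infinity}

In this section $V$ is any vector space of dimension $d$ over $K$, and $W$ is a
form of degree $k$ on it. Let $\LL$ be the $\ell$-adic Artin--Schreier sheaf
$\LL_\psi(W)$, $\ell\ne p$. We write $j:V\to\overline V=\PP(V\oplus K)$ for the
inclusion and identify $\PP V$ with the hyperplane at infinity. Let $\Delta_V$
be the restriction of $Rj_*\LL$ to $\PP V$, extended by zero, so that there is
a distinguished triangle
\begin{equation}\label{triangle}
 j_!\LL\longrightarrow Rj_*\LL\longrightarrow\Delta_V.
\end{equation}
The isomorphisms below commute with Frobenius when the vector spaces and the
form are defined over $\F_q$.

The first statement is a form of the principle behind the bounds of Deligne
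\cite[\S8]{weil1} and Katz \cite{katz}.

\begin{proposition}\label{local}
The complex $\Delta_V$ is supported on $\Sing V$, and
\[
 H_c^{i+1}(V,\LL)\cong H^i(\Sing V,\Delta_V)\qquad\text{for }i>d.
\]
\end{proposition}

The second evaluates the contribution of a part of the singular locus, whatever
its dimension.

\begin{proposition}\label{compare}
Suppose that $W$ extends to a form on a space $A\supset V$ of dimension $d+c$,
$c\ge1$, with a family of symmetries $G$. Let $C=\PP V\cap\Sing A$ and
$\sigma\ge0$. Assume that $V+T_m=A$ for every $[m]\in C$ outside a closed set of
dimension at most $\sigma$. Then
\[
 H^i(C,\Delta_V)\cong H_c^{i+1+2c}(A,\LL)(c)\qquad\text{for }i>d+\sigma.
\]
\end{proposition}

\medskip

For the proofs we say that a constructible complex $\KK$ has \emph{level} $a$
if the support of $\mathcal H^i\KK$ has dimension at most $a-i$ for every $i$
(and is empty for $i>a$). This is the condition $\KK\in{}^pD^{\le a}$ of
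\cite{bbd}, and it is inherited by restrictions. Artin's theorem
\cite[4.1.1]{bbd} states that $Rf_*$ preserves it when $f$ is an affine
morphism. In particular the three complexes in \eqref{triangle} have level $d$.

\begin{lemma}\label{level}
Let $\KK$ have level $a$.

\emph{(i)} If its support has dimension at most $\sigma$, then $H_c^i(\KK)=0$
for $i>a+\sigma$.

\emph{(ii)} Suppose that $\KK$ lives on a projective space and $\iota$ is the
inclusion of a linear subspace of codimension $c\ge1$. Then $\iota^!\KK$ has
level $a+c$, and $H^i(\iota^!\KK)\to H^i(\KK)$ is an isomorphism for $i>a+c$.
\end{lemma}

\begin{proof}
The group $H_c^l(\mathcal H^i\KK)$ vanishes unless
$l\le2\min(a-i,\sigma)\le a-i+\sigma$, which gives (i). In (ii), the complement
$U$ of the subspace is a union of $c$ affine open sets. Let $\kappa$ be its
inclusion. By Mayer--Vietoris and Artin's theorem, $R\kappa_*\kappa^*\KK$ has
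level $a+c-1$ and $H^i(U,\KK)=0$ for $i>a+c-1$. Now use the triangle
$\iota_*\iota^!\KK\to\KK\to R\kappa_*\kappa^*\KK$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Near a point at infinity we have $W=f/z^k$, where $z=0$ is the equation of
$\PP V$ and $f$ is a dehomogenization of $W$. Outside $\Sing V$, Euler's
identity shows that $f\ne0$ or $df\ne0$. So, locally in the \'etale topology,
$\LL$ is a smooth pullback of $\LL_\psi(1/z^k)$ on a line or of
$\LL_\psi(y/z^k)$ on a plane. In the first case $j_!=Rj_*$ because the sheaf has
rank one and is ramified at $z=0$. In the second, the extension by zero is
locally acyclic over the $z$-line by the theorem of Katz and Laumon
\cite[1.3.1.2]{laumon}. This implies
$Rj_*\LL\cong j_!\LL\otimes Rj_*\overline{\mathbb Q}_\ell=j_!\LL$
\cite[2.10]{illusie}.

The isomorphism follows from \eqref{triangle}, since $H^i(V,\LL)=0$ for $i>d$.
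\end{proof}

\begin{proof}[Proof of Proposition~\ref{compare}]
Let $\iota:\overline V\to\overline A$ be the inclusion, and write $\LL_A$ for
the sheaf on $A$. Put
\[
 \MM=\iota^!j_!\LL_A[2c](c)\qquad\text{and}\qquad
 \Delta'=\iota^!\Delta_A[2c](c).
\]
By base change and purity, $\iota^!Rj_*\LL_A[2c](c)=Rj_*\LL$. Hence
\eqref{triangle} for $A$ gives a triangle $\MM\to Rj_*\LL\to\Delta'$, and its
restriction to $C$ is
\begin{equation}\label{onC}
 \MM|_C\longrightarrow\Delta_V|_C\longrightarrow\Delta'|_C.
\end{equation}

By Proposition~\ref{local} for $A$, the complex $\Delta'$ is supported on $C$.
As $\Delta_A$ has level $d+c$, Lemma~\ref{level}(ii) and the same proposition
yield
\begin{equation}\label{lefschetz}
 H^i(C,\Delta')\cong H^{i+2c}(\overline A,\Delta_A)(c)
 \cong H_c^{i+1+2c}(A,\LL_A)(c)\qquad\text{for }i>d.
\end{equation}

Next we show that the stalk of $\MM$ at $[m]\in\PP V$ vanishes if $V+T_m=A$.
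This condition says that
\[
 \theta:G\times\overline V\longrightarrow\overline A,\qquad
 (g,[u:z])\longmapsto[gu:z],
\]
is smooth at $(1,[m:0])$. Near this point $\theta^!j_!\LL_A$ is a shift and a
twist of $\theta^*j_!\LL_A$, so its stalk there is zero. On the other hand,
$\theta$ is the composition of $1\times\iota$, the automorphism
$(g,u)\mapsto(g,gu)$ of $G\times\overline A$, and the projection $\pr$ onto the
second factor. The automorphism preserves $W$, hence $\pr^!j_!\LL_A$. Therefore
\[
 \theta^!j_!\LL_A\cong(1\times\iota)^!\pr^!j_!\LL_A\cong\pr^!\iota^!j_!\LL_A,
\]
which is a shift and a twist of $\pr^*\MM$. This proves the vanishing.

Thus $\MM|_C$ has support of dimension at most $\sigma$, and it has level $d$ by
Lemma~\ref{level}(ii). By Lemma~\ref{level}(i), $H^i(C,\MM)=0$ for
$i>d+\sigma$. We conclude with \eqref{onC} and \eqref{lefschetz}.
\end{proof}

\section{The asymptotic formula}

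We call \emph{cells} the balls of $\T$ of radius $q^{-kn-2}$, which have measure
$q^{-kn-1}$. Sending $x$ to $f\mapsto(xf)_{-1}$ identifies them with the
elements of $V_{kn}^*$ defined over $\F_q$. The functions $S_n$, $M_n$ and $b$
are constant on each cell.

\begin{proposition}\label{asymp}
For every $x\in\T$ and $n\ge0$,
\[
 |S_n(x)-M_n(x)|\le4(k+2)^{n+1}q^{1+(n+b(x))/2+3kn/2p}.
\]
\end{proposition}

For $p$ large, the error is then $O(N^{1/2+\epsilon})$ at every point without
resonances, however singular the form $W$ may be. The main term is controlled
on average as follows.

\begin{proposition}\label{major}
For every $\eta>0$ we have
$\sum_{\textup{cells}}|M_n/N|^{k+1}\ll q^{\eta n}$.
\end{proposition}

\medskip

Both depend on the classical evaluation of Gauss sums to prime power moduli,
which we also need in cohomological form.

\begin{lemma}\label{gauss}
Write $\gamma=ki+i'$ with $i\ge0$ and $1\le i'\le k$.

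\emph{(i)} Let $\omega$ have a pole of order $\gamma$ and coefficients in a
field with $Q$ elements. The mean of $\psi(\res\omega u^k)$ over $u$ modulo
$z^\gamma$, for a nontrivial character $\psi$ of that field, is $Q^{-i-1}$ if
$i'>1$. It is at most $(k-1)Q^{-i-1/2}$ in absolute value if $i'=1$.

\emph{(ii)} For any polar part $\omega$ of degree $c$ there is an integer
$\delta\ge2c/k$ such that $H_c^*(J,\LL_\psi(W_\omega))$ is concentrated in degree
$2c-\delta$ and has dimension at most $(k-1)^\delta$.
\end{lemma}

\begin{proof}
By the K\"unneth formula we can assume in (ii) that there is one pole. If
$\gamma=1$ we have an ordinary Gauss sum, with cohomology of dimension $k-1$ in
degree $1$. Let $\gamma>1$ and $u=\sum u_lz^l$. Where $u_0\ne0$, the phase is a
nonconstant affine function of $u_{\gamma-1}$, so this set contributes neither
to the sum nor to the cohomology. Where $u_0=0$, the phase vanishes if
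$\gamma\le k$. Otherwise it is a phase of the same kind for a pole of order
$\gamma-k$, with $k-1$ idle variables. By induction we get (i), and also (ii)
with $\delta=2i+2$ if $i'>1$ and $\delta=2i+1$ if $i'=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{asymp}]
Let $d=n+1$. If $x$ is the zero functional then $S_n=M_n=N$, so we assume that
it is not. Write $x=a/g+h$ as in the definition of $M_n$. The polar parts of
$a/g$ at the finite points and that of $hz^{-kn-2}$ at $\infty$ form a
representation $\omega_*$ of $x$, with
\[
 \deg\omega_*=\max\big(\deg g,\ \deg(gx-a)+kn+2\big)\le\frac{kn}2+1.
\]
Its space $J$ is defined over $\F_q$, with rational points
$\F_q[t]/(g)\oplus\F_q[z]/(z^{\gamma_\infty})$. The mean of
$\psi(W_{\omega_*})$ over them is $M_n/N$. By (H1), every other representation
has degree at least $kn/2+1$.

For any representation $\omega$, of degree $c$, put $A=J\oplus V$ with the form
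$W_\omega$ on the first factor, and embed $V$ by $m\mapsto(\jet m,m)$. Then
$\PP V\cap\Sing A=C_\omega$. Take as symmetries the product of $GL(V)$ and the
family of Proposition~\ref{transv}. The hypothesis of
Proposition~\ref{compare} holds with $\sigma=b(x)+(k-1)n/p$, so
\begin{equation}\label{each}
 H^i(C_\omega,\Delta_V)\cong H^{i+1}_\omega\quad\text{for }i>d+\sigma,
 \qquad\text{where } H^l_\omega=H_c^{l+2c}(A,\LL)(c).
\end{equation}
By Lemma~\ref{gauss}(ii), $H_\omega^l$ vanishes unless $l=2d-\delta$. For
$\omega\ne\omega_*$ we have $\delta>n$, hence $2d-\delta\le d$, and the groups
in \eqref{each} are zero.

Put $i_0=d+\sigma+2(k-1)n/p$. A finite bijective morphism does not change
\'etale cohomology. So Proposition~\ref{sing}, proper base change and the Leray
spectral sequence over each $R_j\setminus\{\omega_*\}$ show that
\[
 H_c^i(\Sing V\setminus C_{\omega_*},\Delta_V)=0\qquad\text{for }i>i_0.
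\]
Together with Proposition~\ref{local} and \eqref{each}, this gives
\[
 H_c^l(V,\LL)\cong H^l_{\omega_*}\qquad\text{for }l>i_0+1,
\]
compatibly with Frobenius.

By the trace formula, the alternating sums of the traces of Frobenius on these
two families of groups are $S_n$ and $M_n$. Only the degrees $l\le i_0+1$
survive in the difference. The eigenvalues on $H_c^l(V,\LL)$ have absolute value
at most $q^{l/2}$ \cite[3.3.1]{weil2}, and the dimensions add up to at most
$3(k+2)^d$ \cite[Theorem~12]{betti}. This contributes at most
$3(k+2)^dq^{(i_0+1)/2}$. The other family contributes only if
$\delta\ge\delta_0=\max(0,2d-i_0-1)$. As $q>k^2$ and $\delta_0\le d$, its
contribution is then
\[
 |M_n|\le(k-1)^\delta q^{d-\delta/2}\le(k-1)^{\delta_0}q^{d-\delta_0/2}
 \le(k-1)^dq^{(i_0+1)/2}.
\]
Finally, $i_0+1\le n+2+b(x)+3kn/p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{major}]
The polar part $\omega_*$ determines the cell and has degree at most $kn/2+1$.
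The quotient $M_n/N$ is a product, over the places of $\F_q(t)$, of means as in
Lemma~\ref{gauss}(i). At a place of norm $Q$ there are fewer than $Q^\gamma$
polar parts of order $\gamma$. Since $k\ge3$, the $(k+1)$-th powers of their
means add up in absolute value to $O(Q^{-1})$. Introducing the weight
$q^{-\eta\deg\omega_*}$, our sum is at most
\[
 q^{\eta(kn/2+1)}\prod_{\text{places}}
 \Big(1+O\Big(\sum_{\gamma\ge1}Q^{-1-\eta\gamma}\Big)\Big).
\]
The product converges and $\eta$ is arbitrary.
\end{proof}

\section{Coverings and Cantor-like sets}

From now on we write
\[
 \rho=\frac{\alpha-1}k,\qquad r_n=q^{-kn},\qquad
 E_\beta=\{x\in\T\;:\;\beta_F(x)\le\rho+\beta\}.
\]
Moment estimates bound the dimension of $E_\beta$ from above.

\begin{proposition}\label{upper}
Suppose that $|S_n|/N\le u_{n,1}+u_{n,2}$, where the $u_{n,i}\ge0$ are constant
on cells. Suppose also that there are $t_i>0$ and $\kappa_i\ge0$ with
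$\sum_{\textup{cells}}u_{n,i}^{t_i}\ll r_n^{\kappa_i-\eta}$ for every $\eta>0$.
Then for $\beta\ge0$
\[
 \dim_HE_\beta\le\max(0,\ t_1\beta-\kappa_1,\ t_2\beta-\kappa_2).
\]
\end{proposition}

For the lower bound we borrow two ideas from \cite{chaubi}: to use the
fractions whose denominator is the $k$-th power of a prime, and to control the
sums by averaging over the numerators.

\begin{proposition}\label{lower}
For $0<\beta<1/2k$ there is a probability measure on $E_\beta$ that vanishes on
every set of Hausdorff dimension less than $(k+1)\beta$.
\end{proposition}

Each generation of the Cantor-like set will be given by the next lemma.

\begin{lemma}\label{generation}
Let $0<\beta<1/2k$ and $0<\sigma'<(k+1)\beta$. As $n\to\infty$ there are
measures $\nu_n$ of mass $1-o(1)$, with locally constant densities, such that
$|S_n-S_{n-1}|\gg Nr_n^\beta$ on the support of $\nu_n$ and
\[
 \nu_n(I)\le\lambda(I)+o(1)\lambda(I)^{\sigma'}
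\]
uniformly for all balls $I$.
\end{lemma}

\begin{proof}
Let $l=\lfloor k\beta n\rfloor$, $\sigma=(k+1)\beta<1$ and
$\delta=q^{-(k+1)l}\asymp r_n^\sigma$. Choose at random a monic irreducible
$\pi$ of degree $l$ and a polynomial $a$ with $\deg a<kl$, and let $\nu$ be the
law of $a/\pi^k$. Each ball of measure $1/|g|$ contains exactly one fraction
with denominator $g$. Hence $\nu(I)=\lambda(I)$ if $\lambda(I)\ge q^{-kl}$.

Take two independent samples. If the primes $\pi$, $\pi'$ are different, the
difference is uniform among the fractions with denominator $(\pi\pi')^k$, and
both samples fall in the same ball of measure $\delta$ with probability
$\delta$. The primes coincide with probability $O(lq^{-l})$, and then the
numerators coincide with probability $q^{-kl}$. Thus $\sum\nu(I)^2\ll l\delta$
over the balls of measure $\delta$, and those with $\nu(I)>l^2\delta$ carry a
mass $O(1/l)$. We discard them.

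The multiples of $\pi$ contribute $(q-1)q^{n-l}$ to $(S_n-S_{n-1})(a/\pi^k)$. By
orthogonality and Hensel's lemma, the mean square over $a$ of the remaining sum
is at most $kN(1+Nq^{-kl})$. This is $o(q^{2n-2l})$, because $\beta<1/2k$ and
$k>2$. Discarding a further mass $o(1)$, we have
$|S_n-S_{n-1}|\ge q^{n-l}/2$ at all the remaining fractions.

Let $\nu_n$ be the result of spreading the mass of each of them uniformly over
its cell. Then $\nu_n(I)\le\lambda(I)$ if $\lambda(I)\ge q^{-kl}$. For smaller
balls $\nu_n(I)\ll l^2\lambda(I)^\sigma$, as one sees by considering separately
those larger than $\delta$, those between $\delta$ and a cell, and those inside
a cell. As $l^2q^{-kl(\sigma-\sigma')}\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
By partial summation
\begin{equation}\label{abel}
 F=(1-q^{-\alpha})\sum_{n\ge0}q^{-\alpha n}S_n-1,
 \qquad\text{and}\qquad q^{-\alpha n}N=qr_n^\rho.
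\end{equation}
Only the terms with $r_n\le q|h|$ contribute to $F(x+h)-F(x)$.

Let $\gamma=\rho+\beta+\eta$ with $\eta$ small, and $x\in E_\beta$. The quotient
$|F(x+h)-F(x)|/|h|^\gamma$ is unbounded as $h\to0$, and $\sum r_n^\eta<\infty$.
So for arbitrarily small $h$ there are $n$, $i$ and $y\in\{x,x+h\}$ such that
\[
 R_{n,i}(y):=\big(r_n^{\rho-\eta}u_{n,i}(y)\big)^{1/\gamma}\ge|h|\ge r_n/q.
\]
For each cell with $R_{n,i}\ge r_n/q$, consider the ball of radius $R_{n,i}$
containing it. We have shown that, for $i=1$ or $i=2$, the point $x$ belongs to
infinitely many of these balls.

Fix $i$, drop it from the notation, and take
$\max(0,t\beta-\kappa)<\sigma<t(\rho+\beta)$. The radii satisfy
\[
 \sum_n\sum_{\text{cells}}R_n^\sigma
 \ll\sum_nr_n^{\sigma-t\gamma}\sum_{\text{cells}}R_n^{t\gamma}
 \ll\sum_nr_n^{\sigma-t(\beta+2\eta)+\kappa-\eta},
\]
which converges for $\eta$ small enough. Hence the points in infinitely many of
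the balls form a set of dimension at most $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $0<\sigma_1<\sigma_2<\dots$ tend to $(k+1)\beta$, and $\mu_0=\lambda$.
Suppose that $\mu_{j-1}$ is a probability measure with locally constant density
$\varphi$. Apply Lemma~\ref{generation} with $\sigma'=\sigma_j$ on each of the
finitely many balls where $\varphi$ is constant. We see that $\varphi\nu_n$ has
mass $1+o(1)$ and that its normalization $\mu_j$ satisfies, for a large enough
$n=n_j>j$ and every ball $I$,
\[
 \mu_j(I)\le(1+2^{-j})\mu_{j-1}(I)+2^{-j}\lambda(I)^{\sigma_j}.
\]
A weak limit $\mu$ of these measures has $\mu(I)\ll_j\lambda(I)^{\sigma_j}$ for
every $j$. So it vanishes on the sets of dimension less than $(k+1)\beta$.

The support of $\mu$ is contained in that of every $\nu_{n_j}$. Averaging $F$
over the balls of radius $q^{-kn-2}$ keeps exactly the terms with $\deg m\le n$.
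Comparing two consecutive averages,
\begin{equation}\label{osc}
 q^{-\alpha n}|S_n(x)-S_{n-1}(x)|\le2\sup_{|h|\le q^kr_n}|F(x+h)-F(x)|.
\end{equation}
For $x$ in the support of $\mu$ and $n=n_j$, the left hand side is
$\gg r_n^{\rho+\beta}$. Therefore $x\in E_\beta$.
\end{proof}

\section{Proof of the main theorems}

The exponent $s_k$ is the one for which the size of the error at a resonant
point is balanced by the scarcity of such points.

\begin{proof}[Proof of Theorem~\ref{momentth}]
Write $s=s_k$ and classify the cells according to the value $b$ of $b(x)$. By
Proposition~\ref{count}, or trivially if $b=0$, each class has measure
$O(B^nq^{-sb/2+2kn/p})$. Proposition~\ref{asymp} gives
\[
 \int_\T|S_n-M_n|^s\,d\lambda
 \ll(n+1)B^n(k+2)^{sn}q^{sn/2+(3s/2+2)kn/p}.
\]
Since $q\ge p$, this is $O(N^{s/2+\epsilon})$ when $p$ is large in terms of $k$
and $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth}]
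We apply Proposition~\ref{upper} to $u_{n,1}=|M_n|/N$ and
$u_{n,2}=|S_n-M_n|/N$. By Proposition~\ref{major} and Theorem~\ref{momentth} we
can take
\[
 t_1=k+1,\quad\kappa_1=0,\qquad t_2=s_k,\quad\kappa_2=\frac{s_k}{2k}-1-\epsilon.
\]
Hence
\[
 \dim_HE_\beta\le\max\Big((k+1)\beta,\ 1+\epsilon-s_k\big(\frac1{2k}-\beta\big)\Big),
\]
which proves the last assertion. The second entry of the maximum minus the
first is
\[
 \frac{(3k-2)(k-1)}{k-2}\Big(\beta-\frac1{3k-2}\Big)+\epsilon.
\]
So $\dim_HE_\beta\le(k+1)\beta$ for $0\le\beta\le1/(3k-2)-\epsilon$.

By \eqref{abel} and $|S_n|\le N$ we have $\beta_F\ge\rho$ everywhere, and
\eqref{osc} gives $\beta_F(0)=\rho$. This settles the case $\beta=0$. For
$\beta>0$, the set $\{\beta_F<\rho+\beta\}$ is a countable union of sets
$E_{\beta'}$ with $0\le\beta'<\beta$, each of dimension less than $(k+1)\beta$.
The measure of Proposition~\ref{lower} is therefore carried by
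$\{\beta_F=\rho+\beta\}$, and this set has dimension at least $(k+1)\beta$.
\end{proof}

\section{Heuristics}

We close with some expectations, which we cannot prove.

The only loss of a fixed power in our argument occurs in
Proposition~\ref{compare}, where the cohomology of $\MM|_C$ is bounded through
the dimension of its support. The proof of Proposition~\ref{transv} shows that
this support is again covered by linear spaces, the singular loci of shorter
Weyl sums. It is natural to expect that their contributions cancel as the first
ones do. For $p>(k-1)n$ there is nothing to cancel, since then $w$ is constant,
$f_1\mid f_2$ and there are no resonances. This is of no use for H\"older
exponents, which require $n\to\infty$ in a fixed field, but it suggests that
$b(x)$ can always be omitted in Proposition~\ref{asymp}.

In that case Theorem~\ref{momentth} would hold with any exponent, and the
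argument of \S6 would give the value $(k+1)\beta$ up to $\beta=1/2k-\epsilon$.
Near the end of the range the spectrum would then be close to $(k+1)/2k$, far
from $1$. This agrees with the discontinuity predicted in \cite[\S7]{chaubi}.
To see an actual jump for a fixed $q$ one would also have to remove the factor
$(k+2)^n$, which means finding cancellation among the eigenvalues of Frobenius.

Over $\Z$, the counterpart of a large singular locus is an approximation
$|x-a/D^{k-1}|\le N^{-k}$ with $D$ much smaller than $N$. When $D$ is close to
$N$ in logarithmic scale, these points fill a set of almost full dimension. If
they typically produced large Weyl sums, there would be neither equality in
\eqref{cu} nor a discontinuity. Our results indicate that they do not.

\end{document}
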